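\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pas}{\partial_s}
\newcommand{\pat}{\partial_t}
\newcommand{\pax}{\partial_x}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
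\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\diag}{diag}

\title[Higher-order flows of networks]{Higher-order geometric flows of networks\\ via graphs and the second variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Benatti and Pluda on $L^2$-gradient flows of order $2m$ of planar networks: local existence, uniqueness up to reparametrization, smoothing, and global existence in the absence of degeneration. The local theory is reduced to one fixed point argument. The long-time estimate is read off the second variation of the energy, with no boundary terms to cancel. No homogeneity assumption on the boundary conditions is needed.
\end{abstract}

\maketitle

\noindent\underline{\smash{Keywords}}: networks, higher-order gradient flows, elastic flow, geometric uniqueness, second variation, long-time existence.

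\tableofcontents

\section{Introduction}

A geometric flow of networks presents two difficulties. The equation prescribes only the normal velocity, although a junction cannot move unless the curves also move tangentially. Moreover, every integration by parts leaves nonlinear terms at the junctions, and their number grows with the order of the flow.

Benatti and Pluda \cite{BP26} recently overcame both difficulties for the $L^2$-gradient flow of
\begin{equation}\label{eq:energy}
\E(\gamma)\coloneqq\frac12\int_\gamma\bigl(\abs{\pas^m\gamma}^2+1\bigr)\dif s,\qquad m\geq2.
\end{equation}
Their networks obey three kinds of boundary conditions. Topological conditions constrain the positions of the endpoints, Dirichlet conditions constrain geometric quantities of order less than $m$, and Neumann conditions cancel what is left of the boundary term in the first variation. A network is non-degenerate if its curves have positive length and the allowed motions of its endpoints are determined by their normal components. Precise definitions are in Section~\ref{sec:derivation}.

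Our purpose is to give simpler proofs of their two main results, \cite[Theorems 1.1 and 1.2]{BP26}. As in that paper, $p\in(2m+1,4m+2)$ is fixed throughout.

\begin{theorem}\label{thm:short}
Let $\Cl$ be the class of non-degenerate networks satisfying a set of admissible boundary conditions, and let $\gamma_0\in\Cl$ be of class $W_p^{2m-2m/p}$. For some $T>0$, the geometric gradient flow of $\E$ in $\Cl$ has a solution
\[
\gamma\in W^1_p\bigl((0,T);L_p\bigr)\cap L_p\bigl((0,T);W^{2m}_p\bigr),\qquad\gamma(0)=\gamma_0,
\]
which is regular and smooth for $t>0$. Solutions are unique up to reparametrization.
\end{theorem}

The proof in \cite{BP26} uses De Turck's trick. It adds tangential boundary conditions, and uniqueness then requires solving a second nonlinear parabolic problem for the reparametrization. We look instead for a graph $\gamma=\sigma+M(x)u$, with one scalar unknown per curve. The matrix $M$ is chosen so that every allowed motion of the junctions is of this form. No boundary condition has to be added, and any solution can be written as such a graph by the finite-dimensional implicit function theorem. One contraction therefore gives both existence and uniqueness.

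\begin{theorem}\label{thm:long}
Let $(\gamma(t))_{t\in[0,T)}$ be a maximal solution of the geometric gradient flow of $\E$ in $\Cl$. If $T<+\infty$, then $\gamma(t)$ degenerates as $t\to T$, in the sense of Theorem~\ref{thm:long-precise}.
\end{theorem}

As in \cite{BP26}, the point is to bound $y=\int V^2\dif s$, where $V$ is the normal velocity. There, the expression of $V$ is differentiated in time and the result is integrated by parts. This produces boundary terms of order up to $4m-1$, which are reduced by means of the differentiated Dirichlet and Neumann conditions and then estimated through a calculus of weighted polynomials.

We differentiate neither the expression of $V$ nor the Neumann conditions. Differentiating the identity $\frac{\mathrm d}{\mathrm dt}\E=-y$ instead, we find
\[
\tfrac12y'+D^2\E(\gamma)[\pat\gamma,\pat\gamma]=\text{error terms}.
\]
The second variation $D^2\E$ contains only $m$ derivatives, so it satisfies a G\aa rding inequality with constants controlled by the energy. The main error comes from the curvature of the Dirichlet constraints, and it is handled by one test function concentrated near the endpoints. The outcome is $y'\leq C(1+y)y$. This suffices because $y$ is integrable in time.

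The argument does not count weights of monomials. Hence the Dirichlet conditions need not be polynomial or homogeneous, as they are in \cite{BP26}. Besides standard facts on Sobolev spaces, the only result we quote is Solonnikov's theorem on linear parabolic systems, on which \cite{BP26} also relies. No result of \cite{BP26} enters the proofs.

\subsection{Comparison with the existing literature}
For closed curves, the theory goes back to Polden \cite{Pol96} and to Dziuk, Kuwert and Sch\"atzle \cite{DKS02}. Lin \cite{Lin12} treated clamped curves by estimating time derivatives. The elastic flow of networks ($m=2$) was studied by Garcke, Menzel and Pluda \cite{GMP19,GMP20} and by Dall'Acqua, Lin and Pozzi \cite{DLP18,DLP19}. In particular, the scheme of bounding $y$ and restarting the flow from a fractional Sobolev space comes from \cite{GMP20}. For general $m$ and general junction conditions we know of no proof other than that of \cite{BP26}. We take from that paper the setting and the verification of the Lopatinski\u\i--Shapiro condition by integration by parts.

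Graph representations in which the tangential part at a triple junction is a linear function of the normal parts were used by Depner, Garcke and Kohsaka \cite{DGK14}. The closest to ours is that of Pluda and Pozzetta \cite[Section 3.1]{PP22}, introduced to prove \L ojasiewicz--Simon inequalities; see also \cite{GNP23}. Lemma~\ref{lem:M} adapts their idea to arbitrary topological conditions. Smoothing is obtained by Angenent's parameter trick \cite{Ang90}, which was applied to networks in \cite{GoMP20}.

The quantities $\psi_j$ below are Ostrogradsky's momenta. Our long-time estimate is modeled on the classical formula $\frac{\mathrm d}{\mathrm dt}\frac12\abs{\nabla F}^2=-\nabla^2F(\nabla F,\nabla F)$ for a Riemannian gradient flow. The use of the dissipation as a Gr\"onwall coefficient is familiar from the two-dimensional Navier--Stokes equations.

\section{Curves and networks}

A curve $\gamma\in C^1([0,1];\R^2)$ is regular if $\pax\gamma$ never vanishes. We write $\pas=\abs{\pax\gamma}^{-1}\pax$, $\tau=\pas\gamma=(\cos\theta,\sin\theta)$, $\nu=(-\sin\theta,\cos\theta)$, and $\ell(\gamma)$ for the length. We set
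\[
q_1\coloneqq\theta\in\R/2\pi\mathbb Z,\qquad q_{j+1}\coloneqq\pas q_j,
\]
so that $q_2$ is the curvature. The symbol $Q_j$ stands for any smooth function of $q_1,\dots,q_j$. The symbol $R_j$ stands for any smooth function of $\pax\gamma\neq0,\pax^2\gamma,\dots,\pax^j\gamma$. By induction,
\begin{equation}\label{eq:jets}
\pas^j\gamma=q_j\nu+Q_{j-1},\qquad q_j=\abs{\pax\gamma}^{-j}\ip{\pax^j\gamma,\nu}+R_{j-1}\qquad(j\geq2).
\end{equation}

It is convenient to list each curve of a network twice, once for each orientation. Thus we have indices $e\in\{1,\dots,n\}$ and an involution $e\mapsto\bar e$ without fixed points. A \emph{vector field} is a map $\varphi:[0,1]\to(\R^2)^n$, and a \emph{scalar field} is a map $u:[0,1]\to\R^n$, with the symmetries
\begin{equation}\label{eq:symmetry}
\varphi^{\bar e}(x)=\varphi^e(1-x),\qquad u^{\bar e}(x)=-u^e(1-x).
\end{equation}
A field is determined by its restriction to $[0,\frac12]$.

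\begin{definition}
A \emph{network} is a vector field $\gamma$ whose components are regular curves. A \emph{reparametrization} is a family $\xi$ of increasing $C^1$ diffeomorphisms $\xi^e$ of $[0,1]$ with $\xi^{\bar e}(x)=1-\xi^e(1-x)$. It acts by $\gamma(\xi)\coloneqq(\gamma^e(\xi^e))_e$.
\end{definition}

With this convention all endpoints are found at $x=0$, whatever the topology, and loops need no special treatment. Integrals over $\gamma$ count each curve once. For each $x$ we define
\[
N_\gamma:(\R^2)^n\to\R^n,\quad N_\gamma z\coloneqq(\ip{z^e,\nu^e})_e,\qquad\Lambda_\gamma\coloneqq\diag(\abs{\pax\gamma^e}^{-1}).
\]
The map $N_\gamma$ sends vector fields to scalar fields. We regard $q_j=(q_j^e)_e$ as a function of $\pax\gamma,\dots,\pax^j\gamma$. By \eqref{eq:jets}, and by a direct computation for $j=1$,
\begin{equation}\label{eq:top}
\frac{\partial q_j}{\partial(\pax^j\gamma)}=\Lambda_\gamma^jN_\gamma\qquad(j\geq1).
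\end{equation}

\section{Preliminaries on function spaces}

\subsection{Embeddings}
For a bounded time interval $J$ and $0\leq j\leq2m-1$, let
\[
\EE(J)\coloneqq W^1_p(J;L_p(0,1))\cap L_p(J;W^{2m}_p(0,1)),\quad\II\coloneqq W_p^{2m-2m/p}(0,1),\quad\kappa_j\coloneqq1-\frac{j+1/p}{2m},
\]
and $\EE_T\coloneqq\EE((0,T))$. Since $p>2m+1$, we have $\kappa_j\in(\frac1p,1)$. We use the following standard facts; see \cite{Sol65,Tri78,DHP07}.
\begin{itemize}
\item $\EE(J)$ embeds in $C(\bar J;\II)$ and in $C^\alpha(\bar J;C^{2m-1})$ for some $\alpha>0$, and $\II$ embeds in $C^{2m-1}$.
\item The trace $h\mapsto\pax^jh(\cdot,0)$ is bounded from $\EE(J)$ to $W_p^{\kappa_j}(J)$.
\item $W_p^{\kappa_j}(J)$ is a Banach algebra of continuous functions. An element vanishing at an endpoint of $J$ can be extended by zero across that endpoint.
\item $H^{2m}(0,1)$ embeds compactly in $\II$, because $p<4m+2$.
\end{itemize}
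Composition with a Lipschitz function multiplies the Slobodeckij seminorm by at most the Lipschitz constant. By Taylor's formula and the algebra property, composition with a smooth function is then a smooth map on $W_p^{\kappa_j}(J)$.

Finally, Sobolev's inequality on intervals of length $\eps\in(0,1]$ gives, for $0\leq j<m$,
\begin{equation}\label{eq:sobolev}
\norm h_{C^j}\leq C\eps^{-j-1/2}\norm h_\eps,\qquad\text{where }\norm h_\eps\coloneqq\norm h_{L_2}+\eps^m\norm h_{H^m}.
\end{equation}

\subsection{Short time intervals}\label{sec:short-intervals}
Let $T\leq1$. A function on $(0,T)$ that vanishes at $t=0$ will always be extended by zero to negative times and normed on $(T-1,T)$. This interval has length one, so the constants in the facts above do not depend on $T$. The norm of a fixed function of this kind tends to zero with $T$, by dominated convergence. Moreover, for $h\in\EE_T$ with $h(0)=0$ and $i<j$,
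\begin{equation}\label{eq:small}
\norm h_{C([0,T];C^{2m-1})}+\norm{\pax^ih(\cdot,0)}_{W_p^{\kappa_j}}\leq o(1)\norm h_{\EE_T}\qquad\text{as }T\to0,
\end{equation}
uniformly in $h$. Indeed, the first term is at most $CT^\alpha\norm h_{\EE_T}$. The second is then estimated by interpolation between $L_p$ and $W_p^{\kappa_i}$.

\section{Derivation of the flow}\label{sec:derivation}

\subsection{First variation}
Consider a single smooth curve, and let $\delta_\varphi$ denote the derivative with respect to $\gamma$ in the direction $\varphi$. By \eqref{eq:jets}, the energy density is
\[
f\coloneqq\tfrac12\bigl(\abs{\pas^m\gamma}^2+1\bigr)=\tfrac12q_m^2+q_mQ_{m-1}+Q_{m-1}.
\]
It does not depend on $q_1$, by rotation invariance. Set $\psi_m\coloneqq0$ and
\[
\psi_{j-1}\coloneqq\frac{\partial f}{\partial q_j}-\pas\psi_j\quad(j=m,\dots,2),\qquad\psi_0\coloneqq-(\pas\psi_1)\nu+\Bigl(f-\sum_{j=1}^{m-1}\psi_jq_{j+1}\Bigr)\tau.
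\]

\begin{proposition}\label{prop:first}
We have $\pas\psi_0=V\nu$ for a scalar function $V=V(\gamma)$, and
\begin{equation}\label{eq:first}
\delta_\varphi(f\dif s)=\Bigl[-V\ip{\varphi,\nu}+\pas\Bigl(\ip{\psi_0,\varphi}+\sum_{j=1}^{m-1}\psi_j\,\delta_\varphi q_j\Bigr)\Bigr]\dif s.
\end{equation}
Moreover, for $1\leq j\leq m-1$,
\begin{equation}\label{eq:leading}
\begin{gathered}
\psi_j=(-1)^{m-1-j}q_{2m-1-j}+Q_{2m-2-j},\\
\psi_0=(-1)^{m-1}q_{2m-1}\nu+Q_{2m-2},\qquad V=(-1)^{m-1}q_{2m}+Q_{2m-1}.
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
Let $\omega=\ip{\pas\varphi,\tau}$. Then $\delta_\varphi(\mathrm ds)=\omega\dif s$, $\delta_\varphi q_1=\ip{\pas\varphi,\nu}$ and $\delta_\varphi q_{j+1}=\pas\delta_\varphi q_j-\omega q_{j+1}$. Hence
\[
\delta_\varphi f+\omega f=\sum_{j=2}^m(\psi_{j-1}+\pas\psi_j)\,\delta_\varphi q_j+\omega f=\pas\Bigl(\sum_{j=1}^{m-1}\psi_j\,\delta_\varphi q_j\Bigr)+\ip{\psi_0,\pas\varphi}.
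\]
The first variation vanishes on compactly supported tangential fields, so $\pas\psi_0$ is normal. This gives \eqref{eq:first}. The formulas \eqref{eq:leading} follow from the definitions by downward induction on $j$.
\end{proof}

The vector $V\nu$ does not depend on the orientation, since it is minus the $L^2$-gradient of $\E$. For a network, we integrate \eqref{eq:first} over each curve and read each endpoint in the orientation that starts from it. We get
\begin{equation}\label{eq:first-network}
D\E(\gamma)[\varphi]=-\int_\gamma V\ip{\varphi,\nu}\dif s-\Bigl(\psi_0\cdot\varphi+\sum_{j=1}^{m-1}\psi_j\cdot\delta_\varphi q_j\Bigr)\Big|_{x=0},
\end{equation}
where the dots denote the scalar products of $(\R^2)^n$ and $\R^n$.

\subsection{Boundary conditions}
In this subsection everything is evaluated at $x=0$, and $q\coloneqq(q_1,\dots,q_{m-1})$. Fix an affine subspace $z_0+Z$ of $(\R^2)^n$ and put
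\[
\Delta(\gamma)\coloneqq\min\{\abs{N_\gamma z}:z\in Z,\ \abs z=1\},
\]
with $\Delta\coloneqq1$ if $Z=\{0\}$. This is a continuous function of $q_1$. We call $\gamma$, or $q$, \emph{non-degenerate} if $\Delta>0$.

\begin{definition}[Admissible boundary conditions]\label{def:bc}
Let $B=(B_1,\dots,B_{m-1})$, where $B_j=B_j(q_1,\dots,q_j)$ is a smooth map into some $\R^{r_j}$, $r_j\geq0$. Assume that each $\partial B_j/\partial q_j$ is onto at every non-degenerate zero of $B$. The associated boundary conditions are
\begin{align}
&\gamma\in z_0+Z&&\text{(topological)},\label{eq:topological}\\
&B(q)=0&&\text{(Dirichlet)},\label{eq:dirichlet}\\
&\psi_0\perp Z,\quad(\psi_1,\dots,\psi_{m-1})\perp\ker DB(q)&&\text{(Neumann)}.\label{eq:neumann}
\end{align}
We denote by $\Cl$ the class of non-degenerate $C^{2m-1}$ networks satisfying them. A vector field $\varphi$ is an \emph{admissible variation} of $\gamma$ if $\varphi(0)\in Z$ and $\delta_\varphi B(q)=0$.
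\end{definition}

By \eqref{eq:first-network}, a smooth network $\gamma\in\Cl$ satisfies
\begin{equation}\label{eq:weak}
D\E(\gamma)[\varphi]=-\int_\gamma V\ip{\varphi,\nu}\dif s\qquad\text{for every admissible }\varphi.
\end{equation}

\begin{remark}[The conditions of \cite{BP26}]\label{rem:dictionary}
Definition~\ref{def:bc} includes all the conditions of \cite[Section 4]{BP26}.

The topological conditions there are affine, with a linear part $a$ at each junction, and $Z$ is the direct sum of the spaces $\ker a$. Degeneracy is measured there by $\det A(\nu)$, where $A(\nu)$ is the matrix of the quadratic form $\abs{az}^2+\abs{N_\gamma z}^2$ at a junction. The smallest of these determinants and $\Delta$ are continuous functions of the unit normals with the same zeros. By compactness, one stays away from zero if and only if the other does.

The Dirichlet conditions of order $j$ are polynomials in $\pas\gamma,\dots,\pas^j\gamma$, hence smooth functions of $q_1,\dots,q_j$. By \eqref{eq:jets}, $\ip{\delta_\varphi\pas^j\gamma,\nu}$ is $\delta_\varphi q_j$ plus a combination of the $\delta_\varphi q_i$ with $i<j$. So the requirements called non-degeneracy, well-ordering and normalization imply that, once the trivial conditions are discarded, $\partial B_j/\partial q_j$ is in echelon form with pivots $\pm1$. In particular it is onto.

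Finally, the Neumann conditions there express, through explicit matrices, that the boundary term of the first variation vanishes for all admissible variations. This is \eqref{eq:neumann}, because $\varphi,\delta_\varphi q_1,\dots,\delta_\varphi q_{m-1}$ can be prescribed freely at $x=0$ by \eqref{eq:top}.
\end{remark}

The next lemma is all that the local theory needs to know about the boundary conditions.

\begin{lemma}\label{lem:normal-form}
Let $\gamma_0\in\Cl$ and $Y_0\coloneqq N_{\gamma_0}Z$. For $\gamma$ close to $\gamma_0$ in $C^{2m-1}$, conditions \eqref{eq:dirichlet} and \eqref{eq:neumann} are equivalent to a system
\[
b_j(\gamma)=0,\qquad j=1,\dots,2m-1,
\]
with the following properties. Each $b_j$ is a smooth function of $q_1,\dots,q_j$. The matrices $C_j\coloneqq\partial b_j/\partial q_j$, evaluated at $\gamma_0$, are onto. With $Y_j\coloneqq\ker C_j$, we have
\begin{equation}\label{eq:pairing}
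Y_{2m-1-j}=Y_j^\perp\qquad(0\leq j\leq m-1).
\end{equation}
\end{lemma}

\begin{proof}
For $1\leq j\leq m-1$ take $b_j=B_j$. Near $q(\gamma_0)$, choose a basis of $\ker(\partial B_j/\partial q_j)$ depending smoothly on $q$. The matrix $DB$ is block triangular with surjective diagonal blocks. Hence each basis vector $\eta_j$ can be completed, smoothly in $q$, to a vector $(0,\dots,0,\eta_j,\dots,\eta_{m-1})\in\ker DB(q)$. As $j$ varies, these vectors form a basis of $\ker DB(q)$. Let the components of $b_{2m-1-j}$ be the corresponding products
\[
\sum_{i=j}^{m-1}\psi_i\cdot\eta_i=\pm\,q_{2m-1-j}\cdot\eta_j+Q_{2m-2-j}.
\]
Here we used \eqref{eq:leading} and the fact that the $\eta_i$ depend only on $q_1,\dots,q_{m-1}$, with $m-1\leq2m-2-j$. So the rows of $C_{2m-1-j}$ form a basis of $Y_j$.

Likewise, let the components of $b_{2m-1}$ be $\psi_0\cdot z=\pm\,q_{2m-1}\cdot N_\gamma z+Q_{2m-2}$, where $z$ runs through a basis of $Z$. By non-degeneracy, the vectors $N_{\gamma_0}z$ form a basis of $Y_0$.
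\end{proof}

\subsection{Definition of the flow}

\begin{definition}[Geometric gradient flow]
An \emph{admissible initial datum} is a network in $\Cl\cap\II$. A \emph{solution} on $[0,T]$ is a family of networks $\gamma\in\EE_T$ such that
\begin{equation}\label{eq:flow}
N_\gamma\pat\gamma=V(\gamma)\quad\text{almost everywhere},\qquad\gamma(t)\in\Cl\quad\text{for all }t.
\end{equation}
A solution on $[0,T)$ is a solution on every $[0,T']$ with $T'<T$. It is \emph{maximal} if it is not, up to a time-dependent reparametrization, the restriction of a solution on a larger interval.
\end{definition}

By \eqref{eq:jets} and \eqref{eq:leading},
\begin{equation}\label{eq:quasilinear}
N_\gamma\pat\gamma-V(\gamma)=N_\gamma\pat\gamma+(-1)^m\Lambda_\gamma^{2m}N_\gamma\pax^{2m}\gamma+R_{2m-1}.
\end{equation}

\section{Short-time existence}\label{sec:short}

The length term of $\E$ plays no role in this section, whose results also hold without it.

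\subsection{Networks as graphs}

\begin{lemma}\label{lem:M}
Let $\gamma$ be a non-degenerate $C^2$ network. There is a smooth family of linear maps $M(x):\R^n\to(\R^2)^n$, sending scalar fields to vector fields, such that $P\coloneqq N_\gamma M$ satisfies $\abs{P(x)-\id}\leq\frac12$ on $[0,1]$ and
\begin{equation}\label{eq:M}
P(0)=\id,\qquad M(0)N_\gamma(0)z=z\quad\text{for all }z\in Z.
\end{equation}
The norm $\norm M_{C^m}$ is bounded in terms of upper bounds for $1/\Delta(\gamma)$ and $\norm\nu_{C^{1/2}}$.
\end{lemma}

\begin{proof}
Write $N=N_\gamma$. Define $S:\R^n\to(\R^2)^n$ as the inverse of $N(0)|_Z$ on $N(0)Z$, and as the transpose of $N(0)$ on the orthogonal complement. Then $N(0)S=\id$ and $\abs S\leq1+1/\Delta$.

Let $0\leq\chi\leq1$ be a cut-off function, equal to $1$ near $0$, supported in an interval $[0,x_1]\subset[0,\frac14]$ on which $\abs{N(x)-N(0)}\abs S\leq\frac12$. Let $\tilde\nu$ be a mollification of $\nu$, with the same symmetry, such that $\abs{\tilde\nu^e-\nu^e}\leq\frac12$. Set
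\[
M(x)u\coloneqq\chi(x)Su+(1-\chi(x))\bigl(u^e\tilde\nu^e(x)\bigr)_e\qquad\text{on }[0,\tfrac12],
\]
and extend $M$ to $[0,1]$ according to \eqref{eq:symmetry}. Then $P$ is a convex combination of matrices within $\frac12$ of the identity, and $M(0)=S$ gives \eqref{eq:M}. Both $x_1$ and the mollification scale can be chosen in terms of the stated bounds.
\end{proof}

For the rest of the section we fix an admissible initial datum $\gamma_0$, together with the objects $b_j$, $C_j$, $Y_j$, $M$, $P$ that Lemmas~\ref{lem:normal-form} and~\ref{lem:M} attach to it. We write $\Lambda=\Lambda_{\gamma_0}$ and let $C_0$ be a surjective matrix with kernel $Y_0$.

\subsection{Linear system}
We use the following special case of \cite[Theorem 5.4]{Sol65}.

\begin{theorem}[Solonnikov]\label{thm:solonnikov}
Let $\mathcal A\in C^1([0,1];\R^{n\times n})$ have only positive eigenvalues at each point. For $x_0\in\{0,1\}$, let $G_{0,x_0},\dots,G_{2m-1,x_0}$ be constant matrices with $n$ columns and $mn$ rows in total. Assume the Lopatinski\u\i--Shapiro condition: if $\operatorname{Re}\lambda\geq0$ and $\lambda\neq0$, then the problem
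\[
\lambda h+(-1)^m\mathcal A(x_0)h^{(2m)}=0,\qquad G_{j,x_0}h^{(j)}(x_0)=0\quad\text{for all }j,
\]
posed on the half-line that starts at $x_0$ and contains $(0,1)$, has no nonzero complex solution decaying at infinity. Then, for every $T>0$, the map
\[
h\mapsto\Bigl(\pat h+(-1)^m\mathcal A\pax^{2m}h,\ \bigl(G_{j,x_0}\pax^jh(\cdot,x_0)\bigr)_{j,x_0},\ h(0,\cdot)\Bigr)
\]
is an isomorphism from $\EE_T$ onto the space of triples $(F,(g_{j,x_0}),h_0)$ with $F\in L_p((0,T)\times(0,1))$, $g_{j,x_0}\in W_p^{\kappa_j}(0,T)$, $h_0\in\II$ and $g_{j,x_0}(0)=G_{j,x_0}\pax^jh_0(x_0)$.
\end{theorem}

For $T\leq1$ we introduce the spaces, normed as in Section~\ref{sec:short-intervals},
\begin{align*}
\XX_T&\coloneqq\{u\in\EE_T\text{ scalar field}:u(0,\cdot)=0,\ u(t,0)\in Y_0\text{ for all }t\},\\
\FF_T&\coloneqq\{(F,g_1,\dots,g_{2m-1}):F\in L_p\text{ scalar field},\ g_j\in W_p^{\kappa_j}(0,T),\ g_j(0)=0\},
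\end{align*}
where $g_j$ has as many components as $b_j$.

\begin{lemma}\label{lem:linear}
The operator $L:\XX_T\to\FF_T$ given by
\[
Lh\coloneqq\Bigl(P\pat h+(-1)^m\Lambda^{2m}P\pax^{2m}h,\ \bigl(C_j\Lambda(0)^j\pax^jh(\cdot,0)\bigr)_{j=1}^{2m-1}\Bigr)
\]
is an isomorphism, and $\norm{L^{-1}}$ is bounded independently of $T\leq1$.
\end{lemma}

\begin{proof}
Take $\mathcal A=P^{-1}\Lambda^{2m}P$ and $G_{j,0}=C_j\Lambda(0)^j$ for $0\leq j\leq2m-1$. By \eqref{eq:pairing}, these are $mn$ conditions. At $x=1$ impose their mirror images under \eqref{eq:symmetry}.

It suffices to check the Lopatinski\u\i--Shapiro condition at $0$, where $\mathcal A(0)=\Lambda(0)^{2m}$ is diagonal. After rescaling the variable in each component, the problem becomes $\lambda h+(-1)^mh^{(2m)}=0$ with $h^{(j)}(0)\in Y_j\otimes\mathbb C$. A decaying solution decays exponentially, together with its derivatives. Multiplying by $\bar h$ and integrating by parts gives
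\[
\lambda\int_0^\infty\abs h^2+\int_0^\infty\abs{h^{(m)}}^2=\sum_{j=0}^{m-1}\pm\,h^{(2m-1-j)}(0)\cdot\overline{h^{(j)}(0)}=0
\]
by \eqref{eq:pairing}. Hence $h=0$.

Now apply Theorem~\ref{thm:solonnikov} on $(T-1,T)$, with zero initial value and with the data extended by zero. By uniqueness, the solution vanishes for $t\leq0$ and has the symmetry \eqref{eq:symmetry}. The bound is independent of $T$ by translation invariance.
\end{proof}

The same check applies when $Y_j=\{0\}$ for $j<m$. Hence, for $\lambda>0$ and any vector field $\hat\gamma_0\in\II$, the Dirichlet problem
\begin{equation}\label{eq:sigma}
\pat\sigma+(-1)^m\lambda\pax^{2m}\sigma=0,\qquad\pax^j\sigma=\pax^j\hat\gamma_0\ \text{ at }x=0,1\ \ (0\leq j<m),\qquad\sigma(0)=\hat\gamma_0
\end{equation}
has a unique solution $\sigma[\hat\gamma_0,\lambda]\in\EE_1$, which is a vector field. It depends smoothly on $(\hat\gamma_0,\lambda)$, because inversion of operators is smooth. Our reference family is $\sigma\coloneqq\sigma[\gamma_0,1]$.

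\subsection{Local-in-time existence}
For $u\in\XX_T$ put
\[
\gamma\coloneqq\sigma+Mu,\qquad\Phi(u)\coloneqq\bigl(N_\gamma\pat\gamma-V(\gamma),\ b_1(\gamma),\dots,b_{2m-1}(\gamma)\bigr).
\]
Then $\gamma(0)=\gamma_0$, and \eqref{eq:topological} holds because $M(0)Y_0=Z$. If $\norm u_{\XX_T}\leq1$, we have
\begin{equation}\label{eq:close}
\norm{\gamma(t)-\gamma_0}_{C^{2m-1}}\leq CT^\alpha.
\end{equation}
So, for small $T$, the networks $\gamma(t)$ are regular and non-degenerate, Lemma~\ref{lem:normal-form} applies to them, and $N_\gamma M$ is invertible. Thus $\Phi$ is a smooth map from the unit ball of $\XX_T$ to $\FF_T$, and $\gamma$ is a solution if and only if $\Phi(u)=0$.

\begin{proposition}\label{prop:existence}
There are $r,T_0\in(0,1)$ such that, for every $T\leq T_0$, the map $\Phi$ has exactly one zero $u$ with $\norm u_{\XX_T}\leq r$. Moreover, $D\Phi(u)$ is invertible.
\end{proposition}

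\begin{proof}
We claim that, uniformly on the unit ball of $\XX_T$,
\begin{equation}\label{eq:claim}
\norm{D\Phi(u)-L}\leq C\norm u_{\XX_T}+o(1)\qquad\text{as }T\to0.
\end{equation}
By \eqref{eq:quasilinear}, the first component of $D\Phi(u)h-Lh$ is bounded pointwise by
\[
C\abs{\pax\gamma-\pax\gamma_0}\bigl(\abs{\pat h}+\abs{\pax^{2m}h}\bigr)+C\bigl(1+\abs{\pat\gamma}+\abs{\pax^{2m}\gamma}\bigr)\norm h_{C([0,T];C^{2m-1})}.
\]
Its $L_p$ norm is $o(1)\norm h_{\XX_T}$, by \eqref{eq:close} and \eqref{eq:small}.

The $j$-th boundary component of $D\Phi(u)h$ has the form $\sum_{i=0}^jc_i(t)\pax^ih(t,0)$, where each $c_i$ is a smooth function of $(\pax\gamma,\dots,\pax^j\gamma)(t,0)$. By \eqref{eq:top} and $P(0)=\id$, we have $c_j(0)=C_j\Lambda(0)^j$. Subtracting the corresponding component of $Lh$ leaves
\[
\sum_{i\leq j}\bigl(c_i-c_i(0)\bigr)\pax^ih(\cdot,0)+\sum_{i<j}c_i(0)\pax^ih(\cdot,0).
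\]
The second sum has $W_p^{\kappa_j}$ norm $o(1)\norm h_{\XX_T}$ by \eqref{eq:small}. For the first we use the algebra property and
\[
\norm{c_i-c_i(0)}_{W_p^{\kappa_j}}\leq C\norm{\gamma-\sigma}_{\EE_T}+C\sum_{k=1}^j\norm{\pax^k\sigma(\cdot,0)-\pax^k\gamma_0(0)}_{W_p^{\kappa_j}}\leq C\norm u_{\XX_T}+o(1).
\]
This proves \eqref{eq:claim}.

Since $\Phi(0)$ is the restriction of a fixed function, $\norm{\Phi(0)}_{\FF_T}\to0$ as $T\to0$. By Lemma~\ref{lem:linear}, we can choose $r$ and then $T_0$ so that, for $T\leq T_0$ and $\norm u_{\XX_T}\leq r$,
\[
\norm{\id-L^{-1}D\Phi(u)}\leq\tfrac12,\qquad\norm{L^{-1}\Phi(0)}_{\XX_T}\leq\tfrac r2.
\]
Then $u\mapsto u-L^{-1}\Phi(u)$ is a contraction of the closed ball of radius $r$, and $D\Phi$ is invertible on this ball.
\end{proof}

\subsection{Uniqueness}

\begin{theorem}[Uniqueness up to reparametrization]\label{thm:unique}
If two solutions agree up to reparametrization at $t=0$, they do so at every time at which both are defined.
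\end{theorem}

\begin{proof}
Let $\tilde\gamma$ be a solution with $\tilde\gamma(0,\xi_0)=\gamma_0$ for a reparametrization $\xi_0$. We first show that, for a short time, $\tilde\gamma$ is a reparametrization of the solution of Proposition~\ref{prop:existence}.

\smallskip
\emph{Step 1: $\tilde\gamma$ is a graph.} Extend $\tilde\gamma$ to $x\in[-1,2]$, keeping its Sobolev class and its symmetry. For each $(t,x)$ consider the $2n$ equations
\begin{equation}\label{eq:graph}
\tilde\gamma(t,\xi)=\sigma(t,x)+M(x)u
\end{equation}
in the unknowns $(\xi,u)\in\R^n\times\R^n$. At $t=0$ they are solved by $(\xi_0(x),0)$. The linearization there is
\[
(\dot\xi,\dot u)\mapsto(\dot\xi^e\pax\tilde\gamma^e)_e-M\dot u.
\]
It is invertible: if the right-hand side vanishes, applying $N_{\gamma_0}$ gives $P\dot u=0$, so $\dot u=0$ and then $\dot\xi=0$. By the implicit function theorem and the compactness of $[0,1]$, for small $T$ there is a unique solution close to $(\xi_0,0)$. It belongs to $C([0,T];C^{2m-1})$ and satisfies $\pax\xi^e\geq c>0$. By uniqueness, $\xi$ and $u$ have the symmetries of a reparametrization and of a scalar field.

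At $x=0$, the vector $z=\tilde\gamma(t,0)-\sigma(t,0)$ is small and lies in $Z$. By \eqref{eq:M}, the solution there is $(\xi,u)=(0,N_{\gamma_0}(0)z)$. Hence $u(t,0)\in Y_0$ and $\xi^e(t,0)=0$. By symmetry $\xi^e(t,1)=1$, so $\xi(t,\cdot)$ is a reparametrization.

\smallskip
\emph{Step 2: $(\xi,u)\in\EE_T$.} Suppose first that $\tilde\gamma$ and $\sigma$ are smooth. Differentiate \eqref{eq:graph} once in $t$, or $2m$ times in $x$, and invert the linearization. This gives
\[
\abs{\pat(\xi,u)}+\abs{\pax^{2m}(\xi,u)}\leq C\Bigl(1+\abs{\pat\sigma}+\abs{\pax^{2m}\sigma}+\abs{(\pat\tilde\gamma)(t,\xi)}+\abs{(\pax^{2m}\tilde\gamma)(t,\xi)}\Bigr).
\]
Here $C$ depends only on $M$, on the norm of that inverse, and on the norms of $\tilde\gamma$ and $\sigma$ in $C([0,T];C^{2m-1})$. Since $\pax\xi^e\geq c$, a change of variables bounds the $L_p$ norm of the right-hand side in terms of the $\EE_T$ norms of $\tilde\gamma$ and $\sigma$.

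In general, approximate $\tilde\gamma$ and $\sigma$ by smooth maps in the norm of $\EE_T$, hence also in $C([0,T];C^{2m-1})$. The corresponding solutions of \eqref{eq:graph} converge to $(\xi,u)$ in $C([0,T];C^1)$ and are bounded in $\EE_T$. Therefore $(\xi,u)\in\EE_T$, and the chain rule for $\pat[\tilde\gamma(t,\xi)]$ passes to the weak limit.

\smallskip
\emph{Step 3: conclusion.} The term containing $\pat\xi$ in this chain rule is tangential, while $V$ and $\Cl$ are invariant under reparametrization. So $\sigma+Mu$ is a solution, with $u\in\XX_T$. For small $T$ we have $\norm u_{\XX_T}\leq r$, and $u$ is the zero found in Proposition~\ref{prop:existence}.

Now take two solutions as in the statement. The set of times at which their constant-speed parametrizations coincide is closed and contains $0$. By what we have just proved, applied with any of its points as initial time, it contains a right neighborhood of that point in the common interval. Hence it is the whole common interval.
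\end{proof}

\subsection{Parabolic regularization and maximal solutions}

\begin{proposition}\label{prop:smooth}
There are $T>0$ and a neighborhood $U$ of $\gamma_0$ in $\II$ such that every admissible $\hat\gamma_0\in U$ is the initial datum of a solution on $[0,T]$ which is smooth on $(0,T]\times[0,1]$.
\end{proposition}

\begin{proof}
Let $T=T_0$. For $\gamma=\sigma[\hat\gamma_0,\lambda]+Mu$, consider the equation in $\FF_T$
\begin{equation}\label{eq:parameter}
\Bigl(N_\gamma\pat\gamma-\lambda V(\gamma),\ \bigl(b_j(\gamma)-b_j(\hat\gamma_0)\bigr)_j\Bigr)=0.
\end{equation}
The left-hand side is smooth in $(u,\hat\gamma_0,\lambda)$ and equals $\Phi(u)$ for $(\hat\gamma_0,\lambda)=(\gamma_0,1)$. By Proposition~\ref{prop:existence} and the implicit function theorem, \eqref{eq:parameter} has a locally unique solution $u[\hat\gamma_0,\lambda]\in\XX_T$, which depends smoothly on $(\hat\gamma_0,\lambda)$ near $(\gamma_0,1)$. If $\hat\gamma_0$ is admissible, then $b_j(\hat\gamma_0)=0$. So $\hat\sigma=\sigma[\hat\gamma_0,1]$ and $\hat u=u[\hat\gamma_0,1]$ give a solution $\hat\gamma=\hat\sigma+M\hat u$ of the flow.

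For $\lambda\leq1$ close to $1$, uniqueness in \eqref{eq:sigma} and local uniqueness in \eqref{eq:parameter} yield
\[
\hat\sigma(\lambda t)=\sigma[\hat\gamma_0,\lambda](t),\qquad\hat u(\lambda t)=u[\hat\gamma_0,\lambda](t).
\]
The right-hand sides are smooth in $\lambda$, so $\hat\sigma,\hat u\in C^\infty((0,T];C^k)$ for $k=2m-1$. Equation \eqref{eq:sigma} then shows that $\hat\sigma$ is smooth for $t>0$. Since $N_{\hat\gamma}M$ is invertible, \eqref{eq:flow} and \eqref{eq:quasilinear} express $\pax^{2m}\hat u$ as a smooth function of $t$, $x$, $\pat\hat u$ and $\hat u,\dots,\pax^{2m-1}\hat u$. This raises $k$ by one, and induction concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Existence and smoothness are Proposition~\ref{prop:smooth} with $\hat\gamma_0=\gamma_0$. Uniqueness is Theorem~\ref{thm:unique}.
\end{proof}

\begin{proposition}[Maximal solutions]\label{prop:maximal}
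\leavevmode
\begin{enumerate}
\item The constant-speed parametrization $\Gamma$ of any solution $\gamma$ is smooth for $t>0$.
\item Let $\gamma$ be a solution on $[0,T)$, with $T<+\infty$. Suppose that, for some $t_k\to T$, suitable parametrizations of $\gamma(t_k)$ converge in $\II$ to an admissible initial datum. Then, up to reparametrization, $\gamma$ extends beyond $T$.
\item Every admissible initial datum has a maximal solution, smooth for $t>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given $t_0>0$, apply Proposition~\ref{prop:smooth} around $\gamma(t_0)$. For $t_1<t_0$ close to $t_0$, it gives a solution starting from $\gamma(t_1)$ at time $t_1$, which is smooth in a neighborhood of $t_0$. Theorem~\ref{thm:unique} now implies (1). In the situation of (2), the same argument around the limit extends $\Gamma$ smoothly beyond $T$.

It remains to restore the initial parametrization. For small $t$, the solution of Theorem~\ref{thm:short} equals $\Gamma(t,\xi(t,x))$, where its normalized arclength $\xi$ is smooth for $t>0$. Replace $\xi^e$ by $\zeta(t)\xi^e+(1-\zeta(t))x$, where $0\leq\zeta\leq1$ is a cut-off function with small support, equal to $1$ near $t=0$. We obtain a solution with the given initial datum, smooth for $t>0$ and defined as long as $\Gamma$ is. This proves (2).

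For (3), the constant-speed parametrizations of all solutions with the given datum patch together by Theorem~\ref{thm:unique}. Their union, reparametrized as above, is a solution that cannot be extended. Its interval of definition is half-open by (2).
\end{proof}

\section{Long-time behavior}

In this section $\gamma$ is a smooth solution on $[t_0,T)$ such that, for some $\rho>0$,
\begin{equation}\label{eq:nondegenerate}
\ell(\gamma^e(t))\geq\rho\quad\text{and}\quad\Delta(\gamma(t))\geq\rho\qquad\text{for all }e\text{ and }t.
\end{equation}
Differentiating \eqref{eq:topological} and \eqref{eq:dirichlet} in time shows that $\pat\gamma$ is an admissible variation. So \eqref{eq:weak} gives
\begin{equation}\label{eq:dissipation}
\frac{\mathrm d}{\mathrm dt}\E(\gamma)=-y,\qquad y(t)\coloneqq\int_{\gamma(t)}V^2\dif s.
\end{equation}
The constants $c,C>0$ below depend only on $m$, $\Cl$, $\rho$ and $\E(\gamma(t_0))$.

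Suppose that $\gamma(t)$ has constant speed. Then $\abs{\pax\gamma^e}=\ell(\gamma^e)\in[\rho,C]$ and $\pax^m\gamma^e=\ell(\gamma^e)^m\pas^m\gamma^e$. The energy bound and interpolation therefore give
\begin{equation}\label{eq:apriori}
\norm{\pax\gamma}_{H^{m-1}}+\norm{\pax\gamma}_{C^{m-2}}+\norm\nu_{C^{1/2}}\leq C.
\end{equation}
In particular, every expression $R_{m-1}$ is bounded.

\subsection{Second variation}

\begin{lemma}\label{lem:variations}
If $\gamma=\gamma(t)$ has constant speed, then every smooth vector field $\varphi$ satisfies
\begin{align}
\abs{D\E(\gamma)[\varphi]}&\leq C\norm\varphi_{H^m},\label{eq:DE}\\
D^2\E(\gamma)[\varphi,\varphi]&\geq c\norm{N_\gamma\pax^m\varphi}_{L_2}^2-C\norm\varphi_{H^m}\norm\varphi_{C^{m-1}}.\label{eq:D2E}
\end{align}
Estimate \eqref{eq:DE} also holds for the energy of any subarc.
\end{lemma}

\begin{proof}
By \eqref{eq:jets}, the energy density of an arbitrary regular curve with respect to $\mathrm dx$ is
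\[
\tfrac12\abs{\pax\gamma}^{1-2m}\ip{\pax^m\gamma,\nu}^2+\ip{R_{m-1},\pax^m\gamma}+R_{m-1}.
\]
Put $g=(1+\abs{\pax^m\gamma})\abs{\pax^m\varphi}+(1+\abs{\pax^m\gamma})^2\norm\varphi_{C^{m-1}}$. The first derivative of the density in the direction $\varphi$ is bounded by $Cg$. The second derivative differs from $\abs{\pax\gamma}^{1-2m}\ip{\pax^m\varphi,\nu}^2$ by at most $Cg\norm\varphi_{C^{m-1}}$. Finally, $\norm g_{L_1}\leq C\norm\varphi_{H^m}$ by \eqref{eq:apriori}.
\end{proof}

\subsection{A boundary correction}
The acceleration $\pat^2\gamma$ need not be an admissible variation, because the Dirichlet conditions are nonlinear in $\gamma$. We correct it in a layer of width $\eps$ around the endpoints. Recall the norm $\norm\cdot_\eps$ from \eqref{eq:sobolev}.

\begin{lemma}\label{lem:correction}
Let $t$ be a time at which $\gamma(t)$ has constant speed, and let $v=\pat\gamma(t)$. For every $\eps\in(0,\frac12]$ there is a smooth vector field $w$ such that $\pat^2\gamma(t)-w$ is admissible and
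\[
\norm w_\eps\leq C\eps^{1/2-m}\norm v_\eps^2.
\]
\end{lemma}

\begin{proof}
Regard $B_j$ as a function $\mathcal B_j$ of $(\pax\gamma,\dots,\pax^j\gamma)|_{x=0}$. Differentiating \eqref{eq:topological} and \eqref{eq:dirichlet} twice in time gives $\pat^2\gamma(t,0)\in Z$ and $D\mathcal B_j[\pat^2\gamma]=-D^2\mathcal B_j[v,v]$. It is thus enough to arrange that
\[
w(0)=0,\qquad D\mathcal B_j[w]=-D^2\mathcal B_j[v,v]\quad(1\leq j\leq m-1).
\]
This is a block triangular linear system for the vectors $w_j=\pax^jw(0)$. By \eqref{eq:top}, its diagonal blocks are the surjective matrices $(\partial B_j/\partial q_j)\Lambda_\gamma^jN_\gamma$. They have uniformly bounded right inverses, since \eqref{eq:nondegenerate} and \eqref{eq:apriori} confine $q$ to a compact set of non-degenerate zeros of $B$. All other coefficients are bounded, and $\abs{D^2\mathcal B_j[v,v]}\leq C\norm v_{C^j}^2$. Solving successively for $j=1,\dots,m-1$ and using \eqref{eq:sobolev}, we get
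\[
\abs{w_j}\leq C\norm v_{C^j}^2\leq C\eps^{-2j-1}\norm v_\eps^2.
\]
Fix $\chi\in C_c^\infty([0,1))$ equal to $1$ near $0$. Set $w(x)=\chi(x/\eps)\sum_{j=1}^{m-1}w_jx^j/j!$ on $[0,\frac12]$, and extend $w$ by \eqref{eq:symmetry}. By scaling, $\norm{x^j\chi(x/\eps)}_\eps\leq C\eps^{j+1/2}$. Hence
\[
\norm w_\eps\leq C\sum_{j=1}^{m-1}\eps^{-j-1/2}\norm v_\eps^2\leq C\eps^{1/2-m}\norm v_\eps^2.\qedhere
\]
\end{proof}

\subsection{Estimate of the velocity}

\begin{proposition}\label{prop:key}
On $[t_0,T)$ we have
\begin{equation}\label{eq:key}
y'+c\,\abs{\pat\gamma(\cdot,0)}^2\leq C(1+y)\,y.
\end{equation}
\end{proposition}

\begin{proof}
Neither $y$ nor the velocity of the endpoints depends on the parametrization. So we may fix a time $t_1$ and choose a parametrization suited to it.

\smallskip
\emph{Step 1: choice of the parametrization.} Start from the constant-speed parametrization $\Gamma$. Let $M$ and $P$ be given by Lemma~\ref{lem:M} for $\Gamma(t_1)$. By \eqref{eq:nondegenerate} and \eqref{eq:apriori}, $\norm M_{C^m}\leq C$. At time $t_1$ put
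\[
u\coloneqq P^{-1}V,\qquad v\coloneqq Mu.
\]
The fields $v$ and $\pat\Gamma(t_1)$ have the same normal components. They agree at $x=0$ by \eqref{eq:M}, since $\pat\Gamma(t_1,0)\in Z$. Hence $v^e-\pat\Gamma^e=\beta^e\pax\Gamma^e$ for smooth functions $\beta^e$ vanishing at $0$ and $1$. For $t$ near $t_1$ we take
\[
\gamma^e(t,x)=\Gamma^e\bigl(t,x+(t-t_1)\beta^e(x)\bigr).
\]
Then $\gamma(t_1)$ has constant speed and $\pat\gamma(t_1)=v$. From now on everything is evaluated at $t_1$.

We have $\norm u_{L_2}^2+\norm v_{L_2}^2\leq Cy$ and $\norm{N_\gamma\pax^mv-P\pax^mu}_{L_2}\leq C\norm u_{H^{m-1}}$. By interpolation,
\[
\norm v_{H^m}^2\leq C\norm u_{H^m}^2\leq C\bigl(\norm{N_\gamma\pax^mv}_{L_2}^2+y\bigr).
\]
Insert this in \eqref{eq:D2E}, and estimate $\norm v_{C^{m-1}}$ by \eqref{eq:sobolev} with a small fixed $\eps$. We obtain
\begin{equation}\label{eq:garding}
D^2\E(\gamma)[v,v]\geq c\norm v_{H^m}^2-Cy.
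\end{equation}

\smallskip
\emph{Step 2: two expressions for $y'$.} Let $I\coloneqq\int_\gamma V\ip{\pat^2\gamma,\nu}\dif s$. First we differentiate $y=\int_\gamma\ip{\pat\gamma,\nu}^2\dif s$. The time derivatives of $\nu$ and $\abs{\pax\gamma}$ are bounded by $C\abs{\pax v}$. Since $m\geq2$, we get
\[
y'=2I+\mathcal R,\qquad\abs{\mathcal R}\leq C\int_0^1\abs v^2\abs{\pax v}\dif x\leq Cy\norm v_{H^m}.
\]
Next we differentiate \eqref{eq:dissipation}, and apply \eqref{eq:weak} to the admissible variation $\pat^2\gamma-w$ of Lemma~\ref{lem:correction}:
\[
-y'=D^2\E(\gamma)[v,v]+D\E(\gamma)[\pat^2\gamma]=D^2\E(\gamma)[v,v]-I+\int_\gamma V\ip{w,\nu}\dif s+D\E(\gamma)[w].
\]
Eliminating $I$ between the two identities gives
\begin{equation}\label{eq:identity}
\tfrac12y'+D^2\E(\gamma)[v,v]=-\tfrac12\mathcal R-\int_\gamma V\ip{w,\nu}\dif s-D\E(\gamma)[w].
\end{equation}

\smallskip
\emph{Step 3: choice of the width.} Define the parameter $\eps$ of Lemma~\ref{lem:correction} by $\eps^{-2m}=K+y$, where $K\geq4^m$ is a constant. Then $\sqrt y\leq\eps^{-m}$. By \eqref{eq:DE}, the last two terms of \eqref{eq:identity} are bounded by
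\[
C\eps^{-m}\norm w_\eps\leq C\eps^{1/2-2m}\norm v_\eps^2\leq CK^{-1/(4m)}\bigl(\norm v_{H^m}^2+(K+y)y\bigr),
\]
with $C$ independent of $K$. Fix $K$ so large that $CK^{-1/(4m)}\leq c/4$, where $c$ is the constant in \eqref{eq:garding}. By Young's inequality, $\abs{\mathcal R}\leq\frac c4\norm v_{H^m}^2+Cy^2$. Therefore \eqref{eq:garding} and \eqref{eq:identity} yield
\[
y'+c\norm v_{H^m}^2\leq C(1+y)y.
\]
Since $\abs{v(0)}\leq C\norm v_{H^m}$, this proves \eqref{eq:key}.
\end{proof}

\subsection{Long-time behavior}
The following is the precise form of Theorem~\ref{thm:long}. By Remark~\ref{rem:dictionary}, alternative (2) means, in the notation of \cite{BP26}, that $\liminf_{t\to T}\det A(\nu_t)=0$ at some junction.

\begin{theorem}\label{thm:long-precise}
Let $\gamma$ be a maximal solution on $[0,T)$, with $T<+\infty$. Then at least one of the following holds:
\begin{enumerate}
\item $\liminf_{t\to T}\ell(\gamma^e(t))=0$ for some $e$;
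\item $\liminf_{t\to T}\Delta(\gamma(t))=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that neither holds. Fix $t_0\in(0,T)$ and parametrize $\gamma$ with constant speed on $[t_0,T)$. It is smooth there by Proposition~\ref{prop:maximal}, and it satisfies \eqref{eq:nondegenerate} for some $\rho>0$.

By \eqref{eq:dissipation}, $\int_{t_0}^Ty\dif t\leq\E(\gamma(t_0))$. So \eqref{eq:key} and Gr\"onwall's lemma give
\[
y(t)\leq y(t_0)\exp\bigl(CT+C\E(\gamma(t_0))\bigr).
\]
Integrating \eqref{eq:key}, we also find $\int_{t_0}^T\abs{\pat\gamma(t,0)}^2\dif t<+\infty$. Hence the endpoints stay bounded.

We claim that $\gamma(t)$ is bounded in $H^{2m}$. Fix $e$ and $x_0\in[0,\frac12]$. By \eqref{eq:top} and \eqref{eq:apriori}, every unit vector of $\R^2\times\R^{m-1}$ equals $(\varphi,\delta_\varphi q_1,\dots,\delta_\varphi q_{m-1})(x_0)$ for some variation $\varphi$ of $\gamma^e$ that vanishes near $x=1$ and satisfies $\norm\varphi_{H^m}\leq C$. Integrating \eqref{eq:first} over $[x_0,1]$ and using \eqref{eq:DE}, we obtain
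\[
\abs{\psi^e_j(x_0)}\leq C(1+\sqrt y)\qquad(0\leq j\leq m-1).
\]
We already know that $q_2,\dots,q_{m-1}$ are bounded. By \eqref{eq:leading}, the bounds on $\psi_{m-1},\dots,\psi_0$ give in turn uniform bounds on $q_m,\dots,q_{2m-1}$ on $[0,\frac12]$. The bound on $y$ then controls $q_{2m}$ in $L_2(0,\frac12)$. The claim follows from \eqref{eq:jets} and \eqref{eq:symmetry}.

By the compact embedding of $H^{2m}$ in $\II$, there are times $t_k\to T$ such that $\gamma(t_k)$ converges in $\II$, and hence in $C^{2m-1}$. The limit is regular and non-degenerate by \eqref{eq:nondegenerate}, and it satisfies \eqref{eq:topological} and \eqref{eq:dirichlet}. It also satisfies \eqref{eq:neumann}, because $\ker DB(q)$ varies continuously near a non-degenerate zero of $B$. So the limit is an admissible initial datum, and Proposition~\ref{prop:maximal}(2) contradicts the maximality of $\gamma$.
\end{proof}

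\section{Application to the Willmore functional}

Let $m=2$ and write $k=q_2$. Then
\[
\psi_1=k,\qquad\psi_0=-(\pas k)\nu+\tfrac12(1-k^2)\tau,\qquad V=-\pas^2k-\tfrac12k^3+\tfrac12k.
\]
Consider a network in which each end either is fixed or belongs to a freely moving junction. It is non-degenerate exactly when the normals span $\R^2$ at each junction. The condition $\psi_0\perp Z$ says that, at each junction,
\[
\sum_e\Bigl[(\pas k^e)\nu^e+\tfrac12\bigl((k^e)^2-1\bigr)\tau^e\Bigr]=0,
\]
where the sum runs over the curves leaving it.

If no Dirichlet condition is imposed, the remaining Neumann condition is $k^e=0$ at every end. If the angles at a junction are prescribed, then $\ker DB$ forces all the $\delta_\varphi\theta^e$ at that junction to be equal, and the condition there becomes $\sum_ek^e=0$.

Theorems~\ref{thm:short} and~\ref{thm:long-precise} apply to both problems, which are those of \cite[Section 7]{BP26}. If the angles are prescribed at all junctions, $\Delta$ is constant along the flow. In that case the flow exists for all time unless the length of some curve fails to stay bounded away from zero.

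\end{document}
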